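\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}

\newcommand{\R}{\mathds R}
\newcommand{\Z}{\mathds Z}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\I}{\mathds 1}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathscr F}
\newcommand{\ed}{\mathsf e}
\newcommand{\Zo}{\Z^d_{\bf 0}}
\newcommand{\Zp}{\Z^d_{+}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Optimal moment conditions for balanced long range walks]
{Optimal moment conditions for long range random walks in balanced random environments}
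\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the random walk on $\Z^d$ that jumps from $x$ to $x\pm z$ at rate
$\kappa(x,z)|z|^{-d-\alpha}$, where the coefficients $\kappa(x,z)$ are independent and their
means converge under scaling. For every $d\ge1$ and $\alpha\in(0,2]$ we determine which bounds
$\sup_{x,z}\Ee[\kappa\phi(\kappa)]<\infty$ guarantee the quenched invariance principle. The
criterion is $\int^\infty dt/(t\phi(t))<\infty$ for $\alpha<2$, and
$\int^\infty dt/(t\phi(t)\log t)<\infty$ for $\alpha=2$. Chen, Chen, Kumagai and Wang required
$d>4-2\alpha$ and more than two moments in the first case, and a superexponential moment in the
second. For $\alpha>2$, a range that they left open, we prove the quenched invariance principle
for all non-zero i.i.d.\ coefficients with finite mean.
\end{abstract}
\maketitle

\section{Introduction and main results}

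Let $d\ge1$, $\alpha>0$ and $\Zo:=\Z^d\setminus\{0\}$. Let $\Zp$ be the set of $z\in\Zo$ whose first
non-zero coordinate is positive. A \emph{balanced environment} is a family of random variables
$\kappa(x,z)=\kappa(x,-z)\ge0$, $x\in\Z^d$, $z\in\Zo$, on a probability space $(\Omega,\F,\Pp)$. We
study the continuous time random walk $X$ with generator
\[
\LL f(x):=\sum_{z\in\Zo}\big(f(x+z)-f(x)\big)c(x,z)=\frac12\sum_{z\in\Zo}\delta_zf(x)\,c(x,z),
\qquad c(x,z):=\frac{\kappa(x,z)}{|z|^{d+\alpha}},
\]
where $\delta_zf(x):=f(x+z)+f(x-z)-2f(x)$. Its law in the environment $\w$, started at $x$, is
$P^\w_x$, and $\bP:=\Pp\otimes P_0^\w$ is the annealed law. Put
\[
X^n_t:=n^{-1}X_{t_nt},\qquad
t_n:=\begin{cases}n^\alpha,&\alpha<2,\\ n^2/\log(1+n),&\alpha=2,\\ n^2,&\alpha>2,\end{cases}
\]
and let $P^{\w,n}$ be the law of $X^n$ under $P_0^\w$ on the Skorohod space $\mathscr D([0,\infty);\R^d)$.

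For nearest neighbor walks in balanced environments, the quenched invariance principle goes back to
Lawler \cite{La}, who built on work of Papanicolaou and Varadhan \cite{PV}. Uniform ellipticity was
relaxed by Guo and Zeitouni \cite{GZ} and by Berger and Deuschel \cite{BD}; see \cite{DGR} for
time-dependent environments. The long range model is due to Chen, Chen, Kumagai and Wang \cite{CCKW}.
We keep their two structural hypotheses.

\medskip
\noindent{\bf Assumption (A0)} {\it The variables $\kappa(x,z)$, $x\in\Z^d$, $z\in\Zp$, are independent.}

\medskip
\noindent{\bf Assumption (A1)} {\it If $\alpha<2$, there is a bounded continuous function
$K\ge0$ on $\R^d\times(\R^d\setminus\{0\})$ such that, for all $R\ge1$ and $\eps\in(0,1)$,
\begin{equation}\label{e:K}
\lim_{n\to\infty}\ \sup_{|x|\le Rn,\ \eps n<|z|<n/\eps}\big|\Ee\kappa(x,z)-K(x/n,z/n)\big|=0,
\end{equation}
and the martingale problem on $C_c^2(\R^d)$ for
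$\bar\LL f(x):=\frac12\int\delta_zf(x)K(x,z)|z|^{-d-\alpha}dz$ has a unique solution $\bar P$ started at $0$.

If $\alpha=2$, there is a matrix $A=(a_{ij})$ such that, for all $R\ge1$ and all $i,j$,
\begin{equation}\label{e:A}
\lim_{n\to\infty}\ \sup_{|x|\le Rn}\Big|\frac1{\log(1+n)}\sum_{0<|z|\le n}
\frac{z_iz_j\Ee\kappa(x,z)}{|z|^{d+2}}-a_{ij}\Big|=0 .
\end{equation}
In this case $\bar\LL:=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j$, and $\bar P$ is the law of Brownian
motion with covariance matrix $A$.}

\medskip
The main result of \cite{CCKW}, Theorem 1.2 there, gives the almost sure weak convergence
$P^{\w,n}\Rightarrow\bar P$ under (A0), (A1) and the following further conditions:
\begin{align*}
\alpha<2:&\quad d>4-2\alpha\ \text{ and }\ \sup_{x,z}\Ee[\kappa(x,z)^p]<\infty\ \text{ for some }
p>\max\Big\{\frac{2(d+1)}d,\frac{d+1}{2-\alpha}\Big\};\\
\alpha=2:&\quad \sup_{x,z}\Ee\exp\big(c\,\kappa(x,z)^\eta\big)<\infty\ \text{ for some }c>0,\ \eta\in(1,2).
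\end{align*}
We remove the restriction on the dimension and find the exact moment threshold. Define the non-increasing functions
\[
\rho(t):=\sup_{x,z}\Ee\big[(\kappa(x,z)-t)_+\big],\qquad
\vartheta(t):=\sup_{s\ge t}\,\sup_{x,z}\,s\,\Pp\big(\kappa(x,z)>s\big).
\]

\begin{theorem}\label{T1}
Let $d\ge1$ and $\alpha\in(0,2]$, and assume {\bf(A0)} and {\bf(A1)}.
\begin{itemize}
\item[(i)] If $\rho(t)\to0$ as $t\to\infty$, then $P^{\w,n}\Rightarrow\bar P$ in $\Pp$-probability.
\item[(ii)] If $\alpha<2$ and $\int^\infty\vartheta(t)\,dt/t<\infty$, then $P^{\w,n}\Rightarrow\bar P$ for a.e.\ $\w$.
\item[(iii)] If $\alpha=2$ and $\int^\infty\rho(t)\,dt/(t\log t)<\infty$, then $P^{\w,n}\Rightarrow\bar P$ for a.e.\ $\w$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let $d\ge1$ and $\alpha\in(0,2]$, and let $\phi:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded.
The following are equivalent.
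\begin{itemize}
\item[(a)] $P^{\w,n}\Rightarrow\bar P$ a.s.\ in every balanced environment that satisfies {\bf(A0)}, {\bf(A1)} and
\[\sup_{x,z}\Ee\big[\kappa(x,z)\phi(\kappa(x,z))\big]<\infty.\]
\item[(b)] $\displaystyle\int^\infty\frac{dt}{t\phi(t)}<\infty$ in the case $\alpha<2$, and
$\displaystyle\int^\infty\frac{dt}{t\phi(t)\log t}<\infty$ in the case $\alpha=2$.
\end{itemize}
\end{theorem}

For example, a uniform moment of order $\kappa(\log\kappa)^\beta$ when $\alpha<2$, or of order
$\kappa(\log\log\kappa)^\beta$ when $\alpha=2$, is sufficient if and only if $\beta>1$. For identically
distributed coefficients we treat every $\alpha>0$.

\begin{theorem}\label{T3}
Let $d\ge1$, and let $\kappa(x,z)$, $x\in\Z^d$, $z\in\Zp$, be independent copies of a variable $\kappa\ge0$
with $\Pp(\kappa>0)>0$.
\begin{itemize}
\item[(i)] Let $\alpha>2$ and $\Ee\kappa<\infty$. For a.e.\ $\w$, $P^{\w,n}$ converges weakly to the law of
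Brownian motion with covariance matrix $\sigma^2I$, where $\sigma$ is deterministic and
$0<d\sigma^2\le\Ee\kappa\sum_{z\in\Zo}|z|^{2-d-\alpha}$.
\item[(ii)] Let $\alpha\le2$ and $\Ee\kappa<\infty$. Then $P^{\w,n}\Rightarrow\bar P$ in probability, with
$K\equiv\Ee\kappa$ or $A=d^{-1}|\mathbb S^{d-1}|(\Ee\kappa)I$. For $\alpha<2$ the convergence is almost sure if
$t\mapsto t\Pp(\kappa>t)$ is eventually non-increasing, or if $\Ee[\kappa\log(1+\kappa)]<\infty$. For $\alpha=2$ it is
almost sure if $\Ee[\kappa\log\log(e+\kappa)]<\infty$.
\item[(iii)] Let $\alpha\le2$ and $\Ee\kappa=\infty$, and suppose that the walk is well defined. Then for a.e.\ $\w$
no subsequence of $(P^{\w,n})_n$ is tight.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] We know of no earlier improvement of \cite[Theorem 1.2]{CCKW}. The case $\alpha>2$ is raised in
\cite[Remark 1.4(iii) and Subsection 4.2]{CCKW}. Long range walks among random \emph{conductances} are studied in
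\cite{CKW} for $\alpha<2$, in \cite{BRD,CGW} for $\alpha=2$, and in \cite{BCKW} in the diffusive regime. Those walks
are reversible, while ours in general are not.

\item[(ii)] In \cite{CCKW} the generator is controlled at every site of a large ball, and high moments pay for the
union bound. We do this only for truncated coefficients, and control the remainder along the trajectory. The basic
observation is that the expected time spent at $x$ is a \emph{decreasing} function of every rate out of $x$. It is
therefore negatively correlated with those rates (Lemma \ref{L:corr}). For $\alpha=2$ we upgrade this to an
exponential inequality that involves only first moments (Proposition \ref{P:exp}).

\item[(iii)] Subsection \ref{S:crit} adapts the martingale argument of \cite{CCKW}. The factorization \eqref{e:G}
is classical, and its use in random environments goes back to Kalikow \cite{Ka}. Conditioning the environment on the
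path, as we do for Theorem \ref{T1}(ii), is familiar from the link with reinforced walks \cite{ES}. The proof of
Theorem \ref{T3}(i) follows the scheme of \cite{PV,La,GZ} and uses the contact set argument of \cite{La,KT}; there
Lemma \ref{L:corr} takes the place of upper bounds on the rates and on the range.
\end{itemize}
\end{remark}

Section \ref{S2} deals with a fixed environment and contains a convergence criterion and a bound on local times.
Section \ref{S3} proves all the statements about $\alpha\le2$. Section \ref{S4} treats $\alpha>2$ and lists what
remains open.

\section{Long range balanced random walks in a fixed environment}\label{S2}

In this section $\kappa$ is deterministic and balanced, and $\sum_zc(x,z)<\infty$ for all $x$. We drop $\w$ from the
notation and call $\kappa(x,\cdot)$ the \emph{row} of $x$. Set
\[
w_r(z):=\frac{|z|^2}{r^2}\wedge1,\qquad q_r(x):=\sum_{z\in\Zo}w_r(z)c(x,z),\qquad q_\infty:=0 .
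\]
By Taylor's formula,
\begin{equation}\label{e:taylor}
\big|\LL\big(u(\cdot/r)\big)(x)\big|\le C\|u\|_{C^2}\,q_r(x),\qquad u\in C_b^2(\R^d),\ r>0 .
\end{equation}

\subsection{A convergence criterion}\label{S:crit}
Let $\alpha\le2$, and let $\bar\LL$ and $\bar P$ be as in (A1). Suppose that $\kappa=\kappa'+\kappa''$, with both parts
non-negative and balanced. One or two primes on $c$, $\LL$ or $q_r$ indicate the corresponding part. Write $f_n:=f(\cdot/n)$.

\medskip
\noindent{\bf Assumption (B1)} {\it There is $C_1>0$ such that, for all integers $R\ge1$ and all $f\in C_c^\infty(\R^d)$,
\[
\limsup_{n\to\infty}\sup_{|x|\le n^2}t_nq'_{Rn}(x)\le C_1R^{-\alpha},\qquad
\lim_{n\to\infty}\sup_{|x|\le Rn}\big|t_n\LL'f_n(x)-\bar\LL f(x/n)\big|=0 .
\]}

\noindent{\bf Assumption (B2)} {\it For all integers $T,N\ge1$,
\[
\lim_{n\to\infty}E_0\int_0^{\tau_n}q_n''(X_s)\,ds=0,\quad\text{where}\quad
\tau_n=\tau_n(T,N):=Tt_n\wedge\inf\Big\{t:\int_0^tq_n(X_s)\,ds\ge N\Big\}.
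\]}

\begin{theorem}\label{T:crit}
If $X$ does not explode and {\bf(B1)} and {\bf(B2)} hold, then the law of $X^n$ under $P_0$ converges weakly to
$\bar P$. The same is true along any subsequence on which the two assumptions hold.
\end{theorem}

\begin{proof}
Fix an integer $T$. Let $\sigma_n$ be the minimum of $Tt_n$, the exit time from $\{|x|\le n^2\}$, and the first time at
which $\int_0^tq_n''(X_s)ds$ reaches $1$. For large $n$ we have $\int_0^{\sigma_n}q_n(X_s)ds\le2C_1T+1$. Hence
$\sigma_n\le\tau_n(T,N)$ for a fixed $N$, and $\eta_n:=E_0\int_0^{\sigma_n}q''_n(X_s)ds\to0$.

Take a non-negative $u\in C_b^2$ with $u(0)=0$ and $u=1$ on $\{|x|\ge1\}$. Dynkin's formula for $u(\cdot/(Rn))$,
together with \eqref{e:taylor} and $q''_{Rn}\le q''_n$, gives
\begin{equation}\label{e:cc}
\limsup_{n\to\infty}P_0\Big(\sup_{s\le\sigma_n}|X_s|\ge Rn\Big)\le CTR^{-\alpha}.
\end{equation}
Since also $\eta_n\to0$, it follows that $P_0(\sigma_n<Tt_n)\to0$. In the same way, for a stopping time $S$,
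$\eps\in(0,1)$ and $\delta>0$,
\[
P_0\big(|X_{(S+\delta t_n)\wedge\sigma_n}-X_{S\wedge\sigma_n}|\ge\eps n\big)\le C\eps^{-2}(2C_1\delta+\eta_n),
\]
because $q_{\eps n}\le\eps^{-2}q_n$. By Aldous' criterion \cite{Al}, $(X^n)_n$ is tight.

Let $f\in C_c^\infty$. The martingales
$f_n(X_{t_nt\wedge\sigma_n})-\int_0^{t_nt\wedge\sigma_n}\LL f_n(X_s)ds$, $t\le T$, are bounded uniformly in large $n$.
By (B1), \eqref{e:cc} and $\eta_n\to0$, their difference from $f(X^n_t)-\int_0^t\bar\LL f(X^n_s)ds$ tends to $0$ in
probability, and hence in $L^1$. As $\bar\LL f$ is bounded and continuous, every limit point solves the martingale
problem for $\bar\LL$ on $C_c^\infty$, and by approximation on $C^2_c$. It therefore equals $\bar P$.
\end{proof}

\subsection{Green functions and local times}
Fix $\Lambda>0$ and $r\in(0,\infty]$, and kill the (minimal) process at rate $\chi:=\Lambda+q_r$. Let $G(y,x)$ be the
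expected time that the killed process, started at $y$, spends at $x$. Let $H_x:=\inf\{t\ge0:X_t=x\}$ and
\[
h(y,x):=E_y\big[e^{-\int_0^{H_x}\chi(X_s)ds};\,H_x<\infty\big].
\]
We have $\sum_xG(y,x)\chi(x)\le1$. Decomposing at $H_x$ and at the first jump from $x$ gives
\begin{equation}\label{e:G}
G(y,x)=h(y,x)G(x,x),\qquad
\frac1{G(x,x)}=\Lambda+\sum_{z\in\Zo}c(x,z)\big(w_r(z)+1-h(x+z,x)\big).
\end{equation}
\emph{The function $h(\cdot,x)$ does not depend on the row of $x$.}

The next lemma is used only for $\alpha=2$. Its point is that multiplying the length scale by $V$ costs a factor $V$
in the local time, and not $V^2$.

\begin{lemma}\label{L:loc}
Suppose that $X$ does not explode. Let $R,t>0$ and $V,N\ge1$, and put
\begin{equation}\label{e:tau}
\tau:=t\wedge\inf\Big\{s:\int_0^sq_R(X_u)\,du\ge N\Big\},\qquad r:=R/V,\qquad\Lambda:=V/t .
\end{equation}
There is an absolute constant $C_2$ such that, for all $x$,
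\[
E_0\int_0^\tau\I_{\{X_s=x\}}ds\le C_2NV\,P_0(H_x\le t)\,G(x,x).
\]
\end{lemma}

\begin{proof}
Let $g:=1-h(\cdot,x)$. By \eqref{e:G} and the equation $\LL h=\chi h$ off $x$,
\begin{equation}\label{e:Lg}
\LL g=\frac{\I_{\{x\}}}{G(x,x)}-\chi\,h(\cdot,x)\ge\frac{\I_{\{x\}}}{G(x,x)}-\Lambda-q_r .
\end{equation}
We add a function that absorbs the term $q_r$. Let $B:=\{y:|y-x|\le r\}$ and
\[
\psi_0(y):=(1+|y-x|^2/r^2)^{1/2}-1,\qquad \psi:=V(1-e^{-\psi_0/V}).
\]
Then $0\le\psi\le V$, $\psi(x)=0$, and $\psi\ge1/3$ outside $B$. The function $\psi_0$ is convex and $r^{-1}$-Lipschitz.
On $B$ it satisfies $\delta_z\psi_0\ge5^{-3/2}w_r(z)$: use its Hessian for $|z|\le r$, and convexity for larger $z$.
The map $s\mapsto V(1-e^{-s/V})$ has second derivative at least $-1/V$ on $[0,\infty)$, so
\[
\delta_z\psi\ge e^{-\psi_0/V}\delta_z\psi_0-V|z|^2/R^2 .
\]
Using this for $|z|\le R$, and $\delta_z\psi\ge-2V$ for $|z|>R$, we get
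$\delta_z\psi\ge e^{-1}5^{-3/2}w_r(z)\I_B-3Vw_R(z)$ for all $z$. Thus, with $C_0:=2e\,5^{3/2}$,
\begin{equation}\label{e:Lpsi}
\LL(C_0\psi)\ge q_r\I_B-2C_0Vq_R .
\end{equation}
Put $v:=\max\{g,C_0\psi\}+C_0\psi$. If $g(y)\ge C_0\psi(y)$, as is the case for $y=x$, then $y\in B$ and
$\LL v(y)\ge\LL g(y)+C_0\LL\psi(y)$. Otherwise $\LL v(y)\ge2C_0\LL\psi(y)$. In both cases \eqref{e:Lg} and
\eqref{e:Lpsi} give
\[
\LL v\ge\frac{\I_{\{x\}}}{G(x,x)}-\Lambda-4C_0Vq_R .
\]
Now apply Dynkin's formula between $H_x\wedge\tau$ and $\tau$, localized to finite sets. The claim follows from
$0\le v\le1+2C_0V$, $\Lambda\tau\le V$ and $\int_0^\tau q_R(X_s)ds\le N$.
\end{proof}

\section{Random walks in independent balanced environments}\label{S3}

Except in the proof of Theorem \ref{T3}(iii), we assume from now on that (A0) holds and that
$\sup_{x,z}\Ee\kappa(x,z)<\infty$. Then all total jump rates are a.s.\ finite.

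\subsection{Estimates for additive functionals}
Call a random field $W$ \emph{increasing} if $W(x)=\sum_zF_{x,z}(\kappa(x,z))$, where the $F_{x,z}$ are
deterministic, non-negative and non-decreasing.

\begin{lemma}\label{L:corr}
Let $W$ be increasing, and let $\F^x$ be the $\sigma$-field generated by the rows other than that of $x$. For all
$\Lambda$, $r$, $x$ and $y$,
\begin{equation}\label{e:corr}
\Ee\big[G(y,x)W(x)\,\big|\,\F^x\big]\le\Ee[W(x)]\;\Ee\big[G(y,x)\,\big|\,\F^x\big].
\end{equation}
Moreover, for a.e.\ $\w$ the walk does not explode, and for every $t>0$
\begin{equation}\label{e:first}
\Ee E_y^\w\int_0^tW(X_s)\,ds\le e\,t\,\sup_x\Ee W(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:G}, $G(y,x)$ is a non-increasing function of $\kappa(x,z)$ when all the other independent variables are
fixed. A non-increasing and a non-decreasing function of one real random variable have non-positive covariance.
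Summing over $z$ gives \eqref{e:corr}. Now take $r=\infty$ and $\Lambda=1/t$. Since $\sum_xG(y,x)\le t$, we obtain
\eqref{e:first} for the minimal process. With $W(x)=\sum_zc(x,z)$, it shows that the expected number of jumps up to
time $t$ is finite.
\end{proof}

\begin{proposition}\label{P:exp}
Let $R,t>0$ and $V,N\ge1$, and let $\tau$ be as in \eqref{e:tau}. Let $W$ be an increasing field with
$V^2W\le q_{R/V}$, let $m\ge t\sup_x\Ee W(x)$, and put $Y:=E^\w_0\int_0^\tau W(X_s)ds$. If $mV\le1/4$, then
\[
\Ee\exp(\gamma VY)\le\exp(2mV^2),\qquad\text{where }\gamma:=1/(8C_2N).
\]
\end{proposition}

\begin{proof}
Take $r$ and $\Lambda$ from \eqref{e:tau}, and let $\chi=\Lambda+q_r$. We cut time into windows at
$0=S_0<S_1<\cdots$, chosen so that the integrals $\int_{S_{j-1}}^{S_j}\chi(X_s)ds$ are i.i.d.\ exponential variables
of mean one, independent of $(\w,X)$. Within each window the walk is a copy of the killed process.

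Let $\mathcal N_1:=\Z^d$. For $j\ge2$, let $\mathcal N_j$ be the set of sites not visited during $[0,S_{j-1}]$. Define
\[
U_j:=V^2\int_{S_{j-1}}^{S_j}(W\I_{\mathcal N_j})(X_s)\,ds,\quad D_j:=\Lambda(S_j-S_{j-1}),\quad
J:=\min\{j:S_j>t\},\quad U:=\sum_{j\le J}U_j .
\]
If $H_x\le t$, then the first visit to $x$ falls in a window $j\le J$ with $x\in\mathcal N_j$. By lack of memory, the
expected time spent at $x$ during the rest of that window is $G(x,x)$. Hence Lemma \ref{L:loc} gives
\begin{equation}\label{e:YU}
VY\le C_2NV^2\sum_xP_0^\w(H_x\le t)\,G(x,x)W(x)\le C_2N\,E_0^\w U .
\end{equation}

Let $\mathscr G_0$ be trivial. For $j\ge1$, let $\mathscr G_j$ be generated by $S_1,\dots,S_j$, the path on $[0,S_j]$,
and the rows of the sites visited by this path. Write $\bE_j:=\bE[\,\cdot\,|\,\mathscr G_{j-1}]$. The quenched likelihood
of the path and of the cutting times involves only the visited rows. So, given $\mathscr G_{j-1}$, the coefficients in
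the rows of $\mathcal N_j$ are independent and have their original laws. By \eqref{e:corr}, with $y=X_{S_{j-1}}$,
\begin{equation}\label{e:UD}
\bE_jU_j=V^2\sum_{x\in\mathcal N_j}\bE_j[G(y,x)W(x)]\le\frac{mV^2}t\,\bE_j[S_j-S_{j-1}]=mV\,\bE_jD_j .
\end{equation}

If $0\le F\le\chi$, then $\sup_y\sum_xG(y,x)F(x)\le1$. By the Markov property (Kac's moment formula, see \cite{FP}),
the integral $I$ of $F(X_s)$ over a window then satisfies $E^\w_yI^p\le p!\,E^\w_yI$ for all integers $p\ge1$. This
applies to both $U_j$ and $D_j$. With $\beta:=2mV\le1/2$ we obtain
\[
\bE_je^{U_j/2}\le1+\bE_jU_j,\qquad
\bE_je^{-\beta D_j}\le1-\beta(1-\beta)\bE_jD_j\le1-mV\,\bE_jD_j .
\]
By \eqref{e:UD} and the inequality $ab\le(a^2+b^2)/2$, it follows that $\bE_je^{U_j/4-\beta D_j/2}\le1$. Optional
stopping at $J$ yields $\bE e^{U/4-\beta\Lambda S_J/2}\le1$.

Since $\chi\ge\Lambda$, the variable $\Lambda(S_J-t)$ is stochastically dominated by an exponential variable of mean
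one. Hence $\bE e^{\beta\Lambda S_J/2}\le e^{\beta V/2}(1-\beta/2)^{-1}\le e^{3mV^2}$. The Cauchy--Schwarz inequality
now gives $\bE e^{U/8}\le e^{2mV^2}$. We conclude by \eqref{e:YU} and Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We have $\rho(t)\to0$ in all three cases, since $\rho(t)\le\int_t^\infty\vartheta(s)ds/s$. In particular the means are
bounded. We use the decomposition
\[
\kappa'(x,z):=\kappa(x,z)\wedge|z|^{1/4},\qquad\kappa''(x,z):=\big(\kappa(x,z)-|z|^{1/4}\big)_+ ,
\]
for which $q''_n$ is an increasing field. Let $a_n(z):=t_nw_n(z)|z|^{-d-\alpha}$. Direct computation gives
\begin{equation}\label{e:an}
\sum_za_n(z)\le C,\qquad a_n(z)\le\frac{C|z|^{1/8-d}}{\log(1+n)},\qquad
\limsup_{n\to\infty}\,t_n\sum_z\frac{w_{Rn}(z)}{|z|^{d+\alpha}}\le CR^{-\alpha}.
\end{equation}
By the first two bounds,
\begin{equation}\label{e:epsn}
\sup_xt_n\Ee q_n''(x)\le\eps_n:=\sum_za_n(z)\rho(|z|^{1/4})\longrightarrow0 .
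\end{equation}

\begin{lemma}\label{L:B1}
Assumption {\bf(B1)} holds for a.e.\ $\w$.
\end{lemma}

\begin{proof}
Fix $R$ and $f$. Both $t_nq'_{Rn}(x)$ and $t_n\LL'f_n(x)$ are sums over $z\in\Zp$ of independent terms bounded by
$Ca_n(z)|z|^{1/4}$. By \eqref{e:an}, the squares of these bounds add up to at most $C/\log^2(1+n)$. By Hoeffding's
inequality, either sum differs from its mean by more than $\eps$ with probability at most
$2\exp(-c\eps^2\log^2(1+n))$. This is summable over $n$ and $|x|\le n^2$. So it suffices to verify (B1) for the means.

The first condition then follows from \eqref{e:an}. In the second, \eqref{e:epsn} allows us to replace $\Ee\kappa'$ by
$\Ee\kappa$. If $\alpha<2$, the terms outside $\eps n<|z|<n/\eps$ contribute $O(\eps^{2-\alpha}+\eps^\alpha)$. By
\eqref{e:K}, the others form a Riemann sum for the corresponding part of $\bar\LL f(x/n)$, up to an error $o(1)$ that is
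uniform in $|x|\le Rn$. If $\alpha=2$, we replace $\delta_zf_n(x)$ by
$n^{-2}\langle z,\nabla^2f(x/n)z\rangle\I_{\{|z|\le n\}}$, at a total cost $O(1/\log n)$, and apply \eqref{e:A}.

Finally, by \eqref{e:taylor} and $|\bar\LL f|\le C\|f\|_{C^2}$, it is enough to consider a countable $C^2$-dense set of
functions $f$. Thus the null set can be chosen independently of $f$.
\end{proof}

By Theorem \ref{T:crit}, only (B2) remains to be checked.

\begin{proof}[Proof of Theorem {\rm\ref{T1}(i)}]
By \eqref{e:first} and \eqref{e:epsn}, the quantity in (B2) has $\Pp$-mean at most $eT\eps_n$. So every subsequence has a
further subsequence along which (B2) holds almost surely.
\end{proof}

If $2^k\le n<2^{k+1}$, then $q''_n\le q''_{2^k}$ and $\tau_n(T,N)\le\tau_{2^k}(4T,4N)$. In parts (ii) and (iii) we may
therefore take $n=2^k$. We fix $T$, $N$ and $\eps\in(0,1)$, and allow constants to depend on them.

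\begin{proof}[Proof of Theorem {\rm\ref{T1}(ii)}]
The function $\vartheta$ is bounded. Its average $\Theta(s):=s^{-1}\int_0^s\vartheta(u)du$ is non-increasing and
dominates $\vartheta$. By Fubini's theorem $\int_1^\infty\Theta(s)ds/s<\infty$, so
\begin{equation}\label{e:Theta}
\sum_k\Theta(c\,2^{kd/2})<\infty\qquad\text{for every }c>0 .
\end{equation}
Let $\eta:=(\alpha+d/2)/(\alpha+d)<1$. By \eqref{e:first}, the terms with $|z|\le n^\eta$ contribute at most
$Cn^{-(1-\eta)(2-\alpha)}$ to the mean of the quantity in (B2). This is summable in $k$, so these terms are a.s.\
negligible.

Call a pair $\ed=(x,z)\in\Z^d\times\Zp$ \emph{long} if $|z|>n^\eta$; in that case $|z|^{-d-\alpha}\le n^{-\alpha-d/2}$. We
write $\kappa_\ed$, $c_\ed$ and $w_\ed$ for $\kappa(x,z)$, $c(x,z)$ and $w_n(z)$. Kill the walk at rate
$\chi=n^{-\alpha}+q_n$, as follows. Every pair $\ed=(x,z)$ carries three Poisson clocks, which run while the walk is at
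$x$. They have rates $c_\ed$, $c_\ed$ and $2w_\ed c_\ed$, and they trigger a jump by $z$, a jump by $-z$ and killing,
respectively. One further clock kills at rate $n^{-\alpha}$.

Let $\zeta$ be the killing time and $\ell(x)$ the time spent at $x$ during $[0,\zeta\wedge Tn^\alpha]$. Call a pair
\emph{used} if one of its clocks rings in this interval. Put
\[
b_\ed:=2w_\ed|z|^{-d-\alpha}\ell(x),\qquad
Z_1:=\sum_{\ed\text{ long, used}}b_\ed\kappa''_\ed,\qquad Z_2:=\sum_{\ed\text{ long, unused}}b_\ed\kappa''_\ed .
\]
We claim that
\begin{equation}\label{e:Z}
\bE Z_1\le C\Theta(n^{d/2}),\qquad \bP(Z_2>\eps)\le C\Theta\big(n^{d/2}/(2T)\big)\quad\text{for large }n .
\end{equation}
Assume this for the moment. Let $I_n$ be the contribution of the long pairs to $\int_0^{\tau_n}q''_n(X_s)ds$. Given $\w$
and the unkilled path, the event $\{\zeta>\tau_n\}$ has probability at least $e^{-T-N}$. Therefore
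\[
P_0^\w(I_n>2\eps)\le e^{T+N}P_0^\w(Z_1+Z_2>2\eps).
\]
By \eqref{e:Z} and \eqref{e:Theta}, the right side is a.s.\ summable in $k$. Since $I_n\le N$ and $\eps$ is arbitrary,
(B2) follows. It remains to prove \eqref{e:Z}.

\emph{Used pairs.} Fix a long pair $\ed=(x,z)$. Its clocks have total rate at most $4c_\ed$. Bound the indicator that
$\ed$ is used by the number of rings, and split $\ell(x)$ into the time before and the time after a given ring. This gives
\[
E_0^\w[\ell(x);\,\ed\text{ used}]\le G(0,x)\min\{1,\,8c_\ed G(x,x)\}.
\]
Let $G^\ed$ be the Green function with $\kappa_\ed$ replaced by $0$, and let
$a:=|z|^{-d-\alpha}G^\ed(x,x)\le n^{-d/2}$. Both are independent of $\kappa_\ed$. By \eqref{e:G},
$c_\ed G(x,x)\le a\kappa_\ed$ and
\begin{equation}\label{e:Ge}
\frac{G^\ed(0,x)}{1+4a\kappa_\ed}\le G(0,x)\le\frac{G^\ed(0,x)}{1+2w_\ed a\kappa_\ed}.
\end{equation}
Hence
\[
\kappa_\ed\,E_0^\w[\ell(x);\,\ed\text{ used}]\le8\,G^\ed(0,x)\min\big\{a\kappa_\ed^2,\ \kappa_\ed,\ 1/(w_\ed a)\big\}.
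\]
The mean of the minimum with respect to $\kappa_\ed$ is at most
\[
2a\int_0^{1/a}\vartheta(s)\,ds+\int_{1/a}^{1/(w_\ed a)}\frac{\vartheta(s)}s\,ds
\le\big(2+\log(1/w_\ed)\big)\Theta(n^{d/2}).
\]
The lower bound in \eqref{e:Ge} and Jensen's inequality give $\Ee G^\ed(0,x)\le(1+4\Ee\kappa_\ed)\Ee G(0,x)$. Also
$\sum_xG(0,x)\le n^\alpha$. Summing first over $x$ and then over $z$, and using $\alpha<2$, we get
\[
\bE Z_1\le C\Theta(n^{d/2})\sum_za_n(z)\big(2+\log(1/w_n(z))\big)\le C\Theta(n^{d/2}).
\]

\emph{Unused pairs.} Under $\bP$, condition on the times and labels of all rings in $[0,\zeta\wedge Tn^\alpha]$. This
record determines the numbers $b_\ed$ and the set of used pairs. Its likelihood is a product over the pairs, in which an
unused pair contributes the factor $\exp(-(2+2w_\ed)c_\ed\ell(x))$. So the $\kappa_\ed$ remain independent. Since this
factor is non-increasing in $\kappa_\ed$, the unused ones are stochastically smaller than under $\Pp$.

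Thus $Z_2$ is conditionally dominated by $\sum_{\ed\text{ long}}b_\ed\xi_\ed$, where the $b_\ed$ are now constants and the
$\xi_\ed$ are independent copies of the $\kappa''_\ed$. From $\sum_x\ell(x)\le Tn^\alpha$ we have
\[
b_\ed\le2Tn^{-d/2},\qquad\sum_\ed b_\ed\le C,\qquad\sum_\ed b_\ed\Ee\xi_\ed\le T\eps_n .
\]
As $\eps<1$, the inequality $\sum b_\ed\xi_\ed>\eps$ implies $\sum(b_\ed\xi_\ed\wedge1)>\eps$. Once $T\eps_n\le\eps/2$,
Chebyshev's inequality bounds the probability of the latter by
\[
\frac4{\eps^2}\sum_\ed\Ee\big[(b_\ed\xi_\ed\wedge1)^2\big]\le\frac8{\eps^2}\sum_{\ed:\,b_\ed>0}b_\ed\,\Theta(1/b_\ed)
\le C\Theta\big(n^{d/2}/(2T)\big).
\]
This proves \eqref{e:Z}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T1}(iii)}]
Let $\rho_j:=\rho(2^{j/4})$. The hypothesis says that $\sum_{j\ge1}\rho_j/j<\infty$. By monotonicity,
$\rho_j\log j\le C\sum_{\sqrt j\le i\le j}\rho_i/i\to0$, and so
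\begin{equation}\label{e:rhoav}
\frac1k\sum_{j=0}^k\rho_j=o(1/\log k).
\end{equation}
Let $\gamma$ be as in Proposition \ref{P:exp}, and let $L=L(k)$ be the least integer with
$2^L\ge4(\gamma\eps)^{-1}\log k$. Let $k$ be large. Split $q''_n=W_*+W_0+\dots+W_L$, where
\begin{itemize}
\item $W_*$ collects the terms with $|z|>n$;
\item $W_l$, for $0\le l<L$, collects those with $2^{-l-1}n<|z|\le2^{-l}n$;
\item $W_L$ collects those with $|z|\le2^{-L}n$.
\end{itemize}
Let $Y_*,Y_0,\dots,Y_L$ be the corresponding parts of the quantity in (B2). By \eqref{e:first},
$\Pp(Y_*>\eps)\le C\rho_k/k$. Since $4^lW_l\le q_{2^{-l}n}$, we may use Proposition \ref{P:exp} for $W_l$, with $R=n$,
$t=Tt_n$ and $V=2^l$.

For $l=L$ we can take $m=Ck^{-1}\sum_{j\le k}\rho_j$. Then $mV\to0$ by \eqref{e:rhoav}, and
\[
\Pp(Y_L>\eps)\le\exp(2mV^2-\gamma\eps V)\le\exp(-\gamma\eps V/2)\le k^{-2}.
\]
For $l<L$ we can take $m=C\rho_{\lfloor k/2\rfloor}/k$. Then $mV^2\le1/4$, and Markov's inequality for
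$e^{\gamma VY_l}-1$ gives
\[
\sum_{l<L}\Pp\big(Y_l>\eps2^{-l/2}\big)\le\sum_{l\ge0}\frac{4m\,4^l}{\exp(\gamma\eps2^{l/2})-1}
\le\frac{C\rho_{\lfloor k/2\rfloor}}k .
\]
All three bounds are summable in $k$. By the Borel--Cantelli lemma, the quantity in (B2) is a.s.\ at most $6\eps$ for all
large $k$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem {\rm\ref{T2}}]
If $\Ee[\kappa\phi(\kappa)]\le M$ for all coefficients, then $\rho(t)$ and $\vartheta(t)$ are at most $M/\phi(t)$. So (b)
implies (a) by Theorem \ref{T1}.

Suppose that (b) fails. For $k\ge1$ let
\[
s_k:=t_{2^k},\qquad \lambda_k:=2^{k(d+\alpha)}/s_k,\qquad p_k:=\frac1{\lambda_k\phi(\lambda_k)},\qquad
\Delta_k:=\{z\in\Zp:2^k\le|z|<2^{k+1}\}.
\]
Then $|\Delta_k|p_k\ge c/\phi(2^{kd})$ if $\alpha<2$, and $|\Delta_k|p_k\ge c/(k\phi(2^{k(d+1)}))$ if $\alpha=2$. In both
cases $\sum_k|\Delta_k|p_k=\infty$.

Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. We will choose integers $0<N_1<N_2<\cdots$ and finite intervals
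$I_1<I_2<\cdots$ of positive integers. Put $x_j:=N_j\mathbf e_1$ and define the environment as follows, all unlisted
coefficients being $0$.
\begin{itemize}
\item If $x\notin\Z\mathbf e_1$, then $\kappa(x,\pm\mathbf e_i)=1$, where $i$ is the index of the last non-zero coordinate of $x$.
\item If $x\in\Z\mathbf e_1\setminus\{x_1,x_2,\dots\}$, then $\kappa(x,\pm\mathbf e_1)=1$.
\item $\kappa(x_j,\pm\mathbf e_1)=1/s_{\max I_j}$. For $k\in I_j$ and $z\in\Delta_k$, independently, $\kappa(x_j,\pm z)$
equals $\lambda_k$ with probability $p_k$ and $0$ otherwise.
\end{itemize}
Then (A0) holds and $\Ee[\kappa\phi(\kappa)]\le\phi(1)$ for every coefficient. Moreover $\sup_x\Ee\kappa(x,z)\to0$ as
$|z|\to\infty$. So (A1) holds with $K=0$ or $A=0$, and $\bar P$ is concentrated on the zero path.

Let $N_1:=1$. For $j\ge2$, given the earlier choices, take $N_j>N_{j-1}+2^{1+\max I_{j-1}}$. Until it hits $x_j$, the walk
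then has first coordinate less than $N_j$. It hits $x_j$ almost surely. Indeed, by recurrence of the one-dimensional
simple random walk it keeps returning to the segment between $0$ and $x_j$, and from there it may walk straight to $x_j$.
The quenched law of $H_{x_j}$ depends only on the finitely many two-valued variables at $x_1,\dots,x_{j-1}$. Hence there is
a deterministic $T_j$, not depending on later choices, such that $P_0^\w(H_{x_j}\le T_j)\ge1/2$ for all $\w$. Choose $I_j$
so that $s_{\min I_j}\ge T_j$ and $\sum_{k\in I_j}|\Delta_k|p_k\ge1$.

With probability at least $1-1/e$, one of the random coefficients at $x_j$ is non-zero. By independence, this a.s.\ happens
for infinitely many $j$. For such a $j$, let $k\in I_j$ be the least scale carrying a non-zero coefficient. The jumps from
$x_j$ of length at least $2^k$ have total rate at least $2^{-d-\alpha}/s_k$, and the others have total rate at most $2/s_k$.
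So, with probability at least $c(d,\alpha)>0$, the walk leaves $x_j$ within time $s_k$ by a jump of length at least $2^k$.
For $n=2^k$ this gives
\[
P_0^\w\big(X^n\text{ has a jump of size at least $1$ in }[0,2]\big)\ge c(d,\alpha)/2 .
\]
Almost surely this holds for infinitely many $n$, so (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T3}(ii)} and {\rm(iii)}]
If $\Ee\kappa<\infty$, then (A1) holds with the stated $K$ or $A$, and both $\rho(t)$ and $\vartheta(t)$ are at most
$\Ee[\kappa;\kappa>t]$. If $t\Pp(\kappa>t)$ is eventually non-increasing, then $\vartheta(t)/t=\Pp(\kappa>t)$ for large $t$.
So (ii) follows from Theorem \ref{T1} and Fubini's theorem.

For (iii), fix integers $R,M\ge1$ and let $u(y):=|y|^2\wedge(3Rn)^2$. If $|y|\le Rn$, then $\delta_zu(y)=2|z|^2$ for
$|z|\le2Rn$, and $\delta_zu(y)\ge0$ for all other $z$. By Hoeffding's inequality, as in Lemma \ref{L:B1}, we have a.s.\ for
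all large $n$ and all $|y|\le Rn$
\[
\LL u(y)\ge\sum_{0<|z|\le n}\frac{\kappa(y,z)\wedge M}{|z|^{d+\alpha-2}}\ge c\,\Ee[\kappa\wedge M]\,\frac{n^2}{t_n},
\]
where $c=c(d,\alpha)>0$. By Dynkin's formula, the mean exit time of $X^n$ from $\{|y|\le R\}$ is then at most
$9R^2/(c\,\Ee[\kappa\wedge M])$. Since $M$ is arbitrary, this mean tends to $0$ for every $R$. Hence no subsequence is tight.
\end{proof}

\section{Extensions and remarks}\label{S4}

\subsection{The case $\alpha>2$}
Assume the hypotheses of Theorem \ref{T3}(i). We take $\Omega$ to be the canonical product space, with the ergodic shifts
$\theta_x$. Let $\mathcal P_t$ be the semigroup of the environment process $\w_t:=\theta_{X_t}\w$, and put
\[
D(\w):=\sum_{z\in\Zo}|z|^2c(0,z),\qquad\text{so that}\qquad\Ee D=\Ee\kappa\sum_{z\in\Zo}|z|^{2-d-\alpha}<\infty .
\]
By \eqref{e:first} and the balanced condition, $X$ is a square integrable martingale for a.e.\ $\w$. It is also a.s.\
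irreducible. Indeed, for $x\ne y$ the events $\{\kappa(x,v-x)>0,\ \kappa(v,y-v)>0\}$, $v\in(x+\Zp)\setminus\{y\}$, are
independent and have the same positive probability.

\begin{proposition}\label{P:Q}
The environment process has an ergodic invariant probability measure $Q$ that is equivalent to $\Pp$ and satisfies
$\int D\,dQ\le\Ee D$.
\end{proposition}

\begin{proof}
Let $\zeta$ be an independent exponential time of mean $n^2$, and let $Q_n$ be the law of $\w_\zeta$ under $\bP$. Let $G$
be the Green function with $\Lambda=n^{-2}$ and $r=\infty$. By translation invariance, $Q_n$ has density
$g_n=n^{-2}\sum_xG(x,0)$ with respect to $\Pp$. By \eqref{e:corr},
\begin{equation}\label{e:QD}
n^{-2}\,\bE|X_\zeta|^2=\int D\,dQ_n\le\Ee D .
\end{equation}

We show that $(g_n)$ is uniformly integrable. Fix $B\in\F$ and $N\ge1$. Let $R:=Nn$, let $\sigma_R$ be the exit time from
$B_R:=\{x\in\Z^d:|x|\le R\}$, and put
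\[
f(x):=\I_B(\theta_x\w),\qquad u(y):=E_y^\w\int_0^{\sigma_R}f(X_s)\,ds,\qquad M:=\max u<\infty .
\]
Doob's inequality and \eqref{e:QD} give $\bP(\sigma_R\le\zeta)\le N^{-2}\Ee D$. Hence
\begin{equation}\label{e:QB}
Q_n(B)\le N^{-2}\Ee D+\Ee\big[1\wedge(n^{-2}M)\big].
\end{equation}
Choose $a>0$ with $\Pp(\kappa\ge a)>0$, and let $\nu_i(x):=\min\{j\ge1:\kappa(x,j\mathbf e_i)\ge a\}$. These variables
are geometric. So $\Gamma(x):=\prod_{i=1}^d\nu_i(x)^{d+\alpha}$ is integrable, and the event
$\Omega_R:=\{\nu_i(x)\le2R\text{ for all }i\text{ and all }x\in B_R\}$ has probability tending to $1$ as $R\to\infty$.

We have $\LL u=-f$ in $B_R$ and $u=0$ outside. A jump longer than $2R$ from $x\in B_R$ leaves $B_R$, and so contributes a
non-positive term to $\LL u(x)$. Therefore
\begin{equation}\label{e:abp}
\sum_{z\in\Zp,\ |z|\le2R}c(x,z)\big(-\delta_zu(x)\big)\le f(x),\qquad x\in B_R .
\end{equation}
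Let $p\in\R^d$ with $|p|<M/(4R)$. The maximum of $u(y)-p\cdot y$ over $B_{3R}$ is attained at some $x\in B_R$. At this point,
\[
u(x+z)-u(x)\le p\cdot z\le u(x)-u(x-z)\qquad\text{for all }|z|\le2R .
\]
In particular, all terms in \eqref{e:abp} are non-negative. Thus $p\cdot z$ lies in an interval that is determined by $x$
and $z$ and has length at most $f(x)/c(x,z)$. On $\Omega_R$ we may take $z=\nu_i(x)\mathbf e_i$ for $i=1,\dots,d$. It follows
that the set of $p$ leading to a given $x$ has volume at most $a^{-d}f(x)\Gamma(x)$. Comparing volumes,
\[
(M/R)^d\le C\sum_{x\in B_R}f(x)\Gamma(x)\qquad\text{on }\Omega_R .
\]
By Jensen's inequality, stationarity and \eqref{e:QB},
\[
Q_n(B)\le N^{-2}\Ee D+CN^2\,\Ee[\Gamma(0);B]^{1/d}+\Pp(\Omega_{Nn}^c).
\]
The right side is small for all $n$ if we take first $N$ large and then $\Pp(B)$ small. This proves uniform integrability.

By the Dunford--Pettis theorem, a subsequence of $(g_n)$ converges weakly in $L^1(\Pp)$ to a probability density $g$. Let
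$Q:=g\Pp$. For bounded measurable $F$ we have $|\int(\mathcal P_tF-F)dQ_n|\le2tn^{-2}\|F\|_\infty$, so $Q$ is invariant.
Testing against truncations of $D$ and using \eqref{e:QD}, we get $\int D\,dQ\le\Ee D$.

Invariance means that $g(\w)=\sum_xg(\theta_x\w)P_x^\w(X_t=0)$ a.s. By irreducibility, $\{g=0\}$ is then shift invariant up
to a null set, and hence is null. Similarly, if $\mathcal P_t\I_B=\I_B$ a.s.\ for some $t>0$, then $B$ is shift invariant up
to a null set. So $Q$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T3}(i)}]
We use the martingale functional central limit theorem \cite[Theorem VIII.3.22]{JS}. It states that square integrable
martingales started at $0$ converge weakly to Brownian motion with covariance matrix $\Sigma$, provided that for all
$t,\eps>0$ the following hold in probability: the predictable brackets at time $t$ tend to $t\Sigma$, and the compensators
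at time $t$ of the sums of the squared jumps of size larger than $\eps$ tend to $0$.

By Proposition \ref{P:Q} and the ergodic theorem, for a.e.\ $\w$ we have $P_0^\w$-a.s.
\[
\langle X^n\rangle_t=\frac1{n^2}\int_0^{n^2t}\sum_zzz^{\mathsf T}c(X_s,z)\,ds\longrightarrow t\Sigma,\qquad
\Sigma:=\int\sum_zzz^{\mathsf T}c(0,z)\,dQ .
\]
In the same way, for every integer $L$,
\[
\limsup_{n\to\infty}\frac1{n^2}\int_0^{n^2t}\sum_{|z|>\eps n}|z|^2c(X_s,z)\,ds\le t\int\sum_{|z|>L}|z|^2c(0,z)\,dQ ,
\]
and the right side tends to $0$ as $L\to\infty$. This proves the convergence. Since $\Sigma$ is deterministic and $\Pp$ is
invariant under permutations and reflections of the coordinates, $\Sigma=\sigma^2I$. Finally
$d\sigma^2=\int D\,dQ\in(0,\Ee D]$, because $D>0$ a.s.
\end{proof}

\subsection{Remarks}
Three questions are not settled here.

First, the environments that prove necessity in Theorem \ref{T2} have $K=0$ or $A=0$. This is allowed by (A1), as it is in
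\cite{CCKW}. If the limit is required to be non-degenerate, weaker moment conditions may be sufficient.

Second, for i.i.d.\ coefficients and $\alpha\le2$, Theorem \ref{T3} shows that a finite mean is necessary and sufficient
for convergence in probability. We do not know whether it always gives almost sure convergence. The remaining cases are
laws with $\Ee[\kappa\log\log(e+\kappa)]=\infty$ when $\alpha=2$, and integrable laws whose tails oscillate so much that
$\int^\infty\vartheta(t)dt/t=\infty$ when $\alpha<2$.

Third, for $\alpha>2$ we do not claim that a finite mean is necessary.

\end{document}
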